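\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\GCh}{\mathsf{GCh}}
\newcommand{\pp}{\mathfrak{p}_1}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Modularity of projective elliptic genera by duplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J26, Secondary 11F11, 33E05}
\keywords{Projective elliptic genera, graded twisted Chern character,
modularity, elliptic functions}

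\maketitle

\begin{abstract}
In this paper, we give an elementary proof of the modularity theorem of Han
and Mathai for projective elliptic genera. We double the argument of each of
the four infinite products that define the genera, and divide by the fourth
power of the first product. The quotients are elliptic functions, and the
theorem follows from Liouville's theorem and one linear identity. The proof
uses no modular transformation law of theta functions, no Eisenstein series
and no generators of congruence subgroups. We also correct a weight, a
constant and a sign in the original statement. As an application, we recover
the modularity of elliptic pseudodifferential genera.
\end{abstract}

\tableofcontents

\section*{Introduction}

Elliptic genera arose in topology in the work of Ochanine \cite{O87} and
Landweber--Stong \cite{LS88}. Witten \cite{W88} interpreted them as indices of
Dirac operators on loop space, and showed how to twist them by a vector bundle
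whose first Pontryagin class agrees with that of the manifold. Han and Mathai
\cite{HM19} extended the construction to a projective vector bundle $E$ over a
closed oriented manifold $Z$. They obtained four $q$-series, the
\emph{projective elliptic genera}, whose analytic meaning comes from the
fractional index theorem \cite{MMS06}. Their main theorem says that these
series are modular forms when $p_1(TZ)=\pp(E)$.

There are two standard ways to prove such a theorem. The first, used by
Brylinski \cite{Br89}, Liu \cite{Liu95} and Han--Mathai, writes the integrand
in terms of Jacobi theta functions. It quotes their modular transformation
laws, and checks on generators of the relevant groups that the Gaussian
factors cancel. The second, due to Zagier \cite{Za88} (see also
\cite{HBJ,Gr99}), expands the logarithm of the integrand in Eisenstein series.
It rests on the identification of $q$-series with lattice sums, and for genera
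of level two it needs a separate treatment of the conditionally convergent
sums of weight two. Berwick-Evans \cite{BE19} and Coloma--Fiorenza--Landi
\cite{CFL21} explain the modularity of the Witten genus by regularized
products over a lattice. Each of these approaches brings in a substantial
analytic identity or a regularization, and then cancels an anomaly.

In this paper, we work directly with the four infinite products
$f_0,\dots,f_3$ that occur in the definition of the genera. The key point is
that the quotients
\begin{equation*}
\frac{f_\nu(2z)}{f_0(z)^4},\qquad \nu=0,1,2,3,
\end{equation*}
are doubly periodic, because $2^2=1^2+1^2+1^2+1^2$. By Liouville's theorem,
each of them is determined up to a constant by its zeros and poles, which do
not depend on a basis of the period lattice. On passing to logarithms, the
operation $f\mapsto f(2z)/f(z)^4$ multiplies the coefficient of $z^{2k}$ by
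$4^k-4$. So it loses only the coefficient of $z^2$, and the condition
$p_1(TZ)=\pp(E)$ says exactly that this coefficient is not needed. The
argument treats all four genera and all elements of $SL(2,\Z)$ at once, and no
anomaly has to be computed. Its only analytic ingredients are a shift of index
in an infinite product and Liouville's theorem.

The ingredients have a long history. For $\nu=0$ the quotient is, up to
normalization, the classical function $\sigma(2z)/\sigma(z)^4=-\wp'(z)$, and
comparison of zeros is a classical way to prove the theta transformation laws
themselves \cite[Chapters XX, XXI]{WW}. Doubly periodic quotients of theta
functions are central to the rigidity proofs of Bott--Taubes \cite{BT89} and
Liu \cite{Liu96}. They also underlie the approach of Ando--Hopkins--Strickland
\cite{AHS} to the Witten genus through the theorem of the cube, which is the
closest in spirit to ours. Taking the logarithm of the integrand is Zagier's
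idea, and controlling a function $h$ through $h(2z)-4h(z)$ is familiar from
Tate's construction of canonical heights \cite[VIII.9]{Si}. Our contribution
is the observation that the four quotients above suffice for the whole
theorem. We have not found this argument in the literature.

The statement of \cite[Theorem 1.1]{HM19} needs three corrections, which are
listed in Remark \ref{corrections} and shown to be necessary in Example
\ref{cp2}. Two of them arise because the genera are normalized differently in
the definition and in the proof given there. We prove the theorem in both
normalizations, with no additional hypothesis on $Z$ or $E$.

Section 1 recalls the genera and states the theorem. Section 2 contains the
proof. Section 3 applies it to elliptic pseudodifferential genera, and the
Appendix fixes our conventions on modular forms.

\section{Projective elliptic genera}

In this section, we recall the definitions of \cite{HM19}, rewrite them in
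terms of Chern roots, and state the theorem. Throughout, $Z$ is a closed
oriented manifold of dimension $4r$, $\tau$ lies in the upper half plane
$\HH$, $q=e^{2\pi i\tau}$ and $q^{1/2}=e^{\pi i\tau}$.

\subsection{Projective vector bundles}
Let $Y\to Z$ be a principal $PU(N)$-bundle. A \emph{projective vector bundle}
of rank $l$ on $Z$ is a rank $l$ Hermitian bundle $E\to Y$ with a compatible
action of $U(N)$ whose center acts by scalar multiplication. Choose a
compatible Hermitian connection with curvature $R^E$ and a curving $B$, and put
\[
F=\frac{i}{2\pi}(BI+R^E).
\]
The forms $\Tr F^n$ descend to $Z$ \cite{BCMMS}. In \cite{HM19} twisted Chern
characters are classes in ordinary cohomology, so the curving is understood to
make these forms closed. Such a curving exists because the twist is torsion.

We introduce formal Chern roots $y_1,\dots,y_l$ by
$\sum_j y_j^n=[\Tr F^n]$, so that every symmetric polynomial in the $y_j$ is a
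class on $Z$. Let $\pm x_1,\dots,\pm x_{2r}$ be the Chern roots of $T_\C Z$.
Set
\[
s_k(E)=\sum_j y_j^{2k},\qquad s_k(TZ)=\sum_j x_j^{2k},\qquad
c_l(E)=\prod_j y_j .
\]
The first Pontryagin classes are $p_1(TZ)=s_1(TZ)$ and $\pp(E)=s_1(E)$. For an
ordinary complex bundle, $\pp(E)=c_1^2-2c_2=p_1(E_\R)$.

Let $W$ be a tensor product of exterior powers of $E$ and $\bar E\cong E^*$,
and let $m$ be its total degree in $E$ minus its total degree in $\bar E$. Its
\emph{twisted Chern character} is the class of
$\Tr\exp\frac{i}{2\pi}(mBI+R^W)$. The \emph{graded twisted Chern character}
$\GCh$ is the linear extension of this to series in such bundles, each term
being taken with its own $m$.

The bundle $W$ is associated to a representation $\rho$ of $GL(l,\C)$ with
$\rho_*(I)=mI$ and $\rho_*(R^E)=R^W$. Hence
$\GCh(W)=[\Tr\exp\rho_*(F)]$. Since a character is determined by its values on
diagonal matrices, $\GCh$ is multiplicative and obeys the usual rules
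\begin{equation}\label{rules}
\begin{gathered}
\GCh(\Lambda_tE)=\prod_j(1+te^{y_j}),\qquad
\GCh(\Lambda_t\bar E)=\prod_j(1+te^{-y_j}),\\
\GCh(\det\bar E)=\prod_je^{-y_j},
\end{gathered}
\end{equation}
where $\Lambda_t=\sum_n t^n\wedge^n$.

\subsection{The genera and their modularity}
For $n\ge1$ put
\[
t_{0,n}=q^n,\qquad t_{1,n}=-q^n,\qquad t_{2,n}=q^{n-1/2},\qquad
t_{3,n}=-q^{n-1/2}.
\]
With $S_t$ the total symmetric power, the Witten bundles are
\[
\Theta(T_\C Z)=\bigotimes_{n\ge1}S_{q^n}(T_\C Z),\qquad
\Theta_\nu(E)=\bigotimes_{n\ge1}
\Lambda_{-t_{\nu,n}}(E)\otimes\Lambda_{-t_{\nu,n}}(\bar E).
\]
Let
\begin{align*}
K_0(E)&=\sqrt{\GCh(\det\bar E)}\;\GCh(\Lambda_{-1}(E)\otimes\Theta_0(E)),
&K_2(E)&=\GCh(\Theta_2(E)),\\
K_1(E)&=\sqrt{\GCh(\det\bar E)}\;\GCh(\Lambda_{1}(E)\otimes\Theta_1(E)),
&K_3(E)&=\GCh(\Theta_3(E)).
\end{align*}
The \emph{projective elliptic genera} are
\begin{equation}\label{def}
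PEll_\nu(Z,E,\tau)=\prod_{n\ge1}\frac{(1-q^n)^{4r}}{(1-t_{\nu,n})^{2l}}
\int_Z\hat A(Z)\,\Ch(\Theta(T_\C Z))\,K_\nu(E),\qquad \nu=0,1,2,3.
\end{equation}
In \cite{HM19} the subscript $0$ is omitted.

To evaluate them, set $b_0(z)=\frac{\sinh(z/2)}{z/2}$, $b_1(z)=\cosh(z/2)$,
$b_2=b_3=1$, and
\begin{equation}\label{Q}
Q_\nu(z,\tau)=b_\nu(z)\prod_{n\ge1}
\frac{(1-t_{\nu,n}e^z)(1-t_{\nu,n}e^{-z})}{(1-t_{\nu,n})^2}.
\end{equation}
These products converge locally uniformly for $z\in\C$ and $|q^{1/2}|<1$. They
are even in $z$ and equal to $1$ at $z=0$. Define
\begin{equation}\label{Phi}
\Phi_\nu(\tau)=\frac{\prod_{j=1}^lQ_\nu(y_j,\tau)}
{\prod_{j=1}^{2r}Q_0(x_j,\tau)}\in H^{4*}(Z,\C),\qquad
I_\nu(\tau)=\int_Z\Phi_\nu(\tau).
\end{equation}
We have $\hat A(Z)=\prod_jb_0(x_j)^{-1}$ and
$\Ch(S_tT_\C Z)=\prod_j(1-te^{x_j})^{-1}(1-te^{-x_j})^{-1}$. Moreover,
$e^{-y/2}(1-e^y)=-y\,b_0(y)$ and $e^{-y/2}(1+e^y)=2b_1(y)$. Substituting these
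and \eqref{rules} in \eqref{def} gives
\begin{equation}\label{roots}
PEll_0=(-1)^l\int_Zc_l(E)\,\Phi_0,\qquad PEll_1=2^lI_1,\qquad
PEll_2=I_2,\qquad PEll_3=I_3.
\end{equation}

\begin{theorem}\label{main}
Suppose that $p_1(TZ)=\pp(E)$.

(i) $I_0,I_1,I_2,I_3$ are modular forms of weight $2r$ over $SL(2,\Z)$,
$\Gamma_0(2)$, $\Gamma^0(2)$, $\Gamma_\theta$ respectively, and
\[
I_1(-1/\tau)=\tau^{2r}I_2(\tau),\qquad I_2(\tau+1)=I_3(\tau).
\]

(ii) $PEll_0$ is a modular form of weight $2r-l$ over $SL(2,\Z)$. The genera
$PEll_1$, $PEll_2$, $PEll_3$ are modular forms of weight $2r$ over
$\Gamma_0(2)$, $\Gamma^0(2)$, $\Gamma_\theta$ respectively, and
\begin{align*}
PEll_1(Z,E,-1/\tau)&=2^l\tau^{2r}PEll_2(Z,E,\tau),\\
PEll_2(Z,E,\tau+1)&=PEll_3(Z,E,\tau).
\end{align*}
\end{theorem}

\begin{remark}\label{corrections}
The four integrals displayed in the proof of \cite[Theorem 1.1]{HM19} are the
$I_\nu$, and part (i) is the assertion of that theorem for them. By
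\eqref{roots}, the first two differ from the series defined in \eqref{def}.
For those series, the weight $2r$ of $PEll_0$ printed in \cite{HM19} has to be
replaced by $2r-l$, and the factor $2^l$ has to be inserted. The third
correction is a sign. The class $\pp(E)$ is printed there as
$\frac1{4\pi^2}[\Tr(BI+R^E)^2]=-s_1(E)$, whereas it must follow the same sign
convention as $p_1(TZ)$.
\end{remark}

\section{Modularity of projective elliptic genera}

In this section, we prove Theorem \ref{main} and compute an example.

\subsection{Four elliptic functions}
Identify $\nu=0,1,2,3$ with the row vectors
$(\nu',\nu'')=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ modulo $2$. A matrix
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$
acts on them by $\nu\mapsto\nu\gamma$, fixing $0$. Write
\[
\log Q_\nu(z,\tau)=\sum_{k\ge1}g_{\nu,k}(\tau)z^{2k},\qquad
u_{\nu,k}=4^kg_{\nu,k}-4g_{0,k}.
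\]

\begin{lemma}\label{key}
For all $\gamma\in SL(2,\Z)$, all $\nu$ and all $k\ge1$,
\[
u_{\nu,k}(\gamma\tau)=(c\tau+d)^{2k}\,u_{\nu\gamma,k}(\tau).
\]
\end{lemma}

\begin{proof}
Put $f_0=zQ_0$ and $f_\nu=Q_\nu$ for $\nu\ne0$. By \eqref{Q}, the zeros of the
entire function $f_\nu(\cdot,\tau)$ are simple and form the coset
\[
D_{\nu,\tau}=\pi i(\nu'\tau+\nu'')+L_\tau,\qquad
\text{where } L_\tau=2\pi i(\Z\tau+\Z).
\]
The shift $z\mapsto z+2\pi i$ changes $f_\nu$ at most by a sign. The shift
$z\mapsto z+2\pi i\tau$ replaces $e^z$ by $qe^z$, so it multiplies the
infinite product in \eqref{Q} by $(1-tq^{-1}e^{-z})/(1-te^z)$, where
$t=t_{\nu,1}$. For $t=\pm q^{1/2}$ this equals $\mp q^{-1/2}e^{-z}$. For
$t=\pm q$ the prefactor $e^{z/2}\mp e^{-z/2}$ contributes in addition
$q^{-1/2}(qe^z\mp1)/(e^z\mp1)$, and the total is again $\mp q^{-1/2}e^{-z}$.
Thus in all cases
\[
f_\nu(z+2\pi i\tau,\tau)=\pm q^{-1/2}e^{-z}f_\nu(z,\tau).
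\]
It follows that $f_\nu(2z,\tau)$ and $f_0(z,\tau)^4$ both have period $2\pi i$,
and that both are multiplied by $q^{-2}e^{-4z}$ under $z\mapsto z+2\pi i\tau$.
Hence
\[
P_\nu(z,\tau)=\frac{f_\nu(2z,\tau)}{f_0(z,\tau)^4}
\]
is $L_\tau$-periodic.

Let $\lambda=c\tau+d$. Multiplication by $\lambda$ carries $(\gamma\tau,1)$ to
$(a\tau+b,c\tau+d)$, so $\lambda L_{\gamma\tau}=L_\tau$ and
$\lambda D_{\nu,\gamma\tau}=D_{\nu\gamma,\tau}$. Therefore
$P_\nu(z/\lambda,\gamma\tau)$ and $P_{\nu\gamma}(z,\tau)$ are $L_\tau$-periodic
and have the same zeros and poles, with multiplicity. By Liouville's theorem
they are proportional.

The function $U_\nu(z,\tau)=Q_\nu(2z,\tau)/Q_0(z,\tau)^4$ equals $z^3P_0/2$ if
$\nu=0$, and $z^4P_\nu$ otherwise. So $U_\nu(z/\lambda,\gamma\tau)$ and
$U_{\nu\gamma}(z,\tau)$ are proportional too. Both take the value $1$ at $z=0$,
so they are equal. Now compare coefficients in
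$\log U_\nu=\sum_ku_{\nu,k}z^{2k}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{Phi},
\[
\log\Phi_\nu=\sum_{k\ge1}(g_{\nu,k}-g_{0,k})\,s_k(E)
+\sum_{k\ge1}g_{0,k}\,\bigl(s_k(E)-s_k(TZ)\bigr),
\]
where the sums are finite for degree reasons. By hypothesis, the term $k=1$ of
the second sum is zero. Hence
\begin{equation}\label{identity}
\log\Phi_\nu=\sum_{k\ge1}\frac{u_{\nu,k}-u_{0,k}}{4^k}\,s_k(E)
+\sum_{k\ge2}\frac{u_{0,k}}{4^k-4}\,\bigl(s_k(E)-s_k(TZ)\bigr).
\end{equation}
By Lemma \ref{key}, replacing $\tau$ by $\gamma\tau$ in \eqref{identity} has
the same effect as replacing $\nu$ by $\nu\gamma$ and multiplying each class
of degree $2w$ by $(c\tau+d)^w$. The latter operation is a ring automorphism
of $H^{\mathrm{even}}(Z,\C)$, so it commutes with $\exp$. The components of
degree $2w$ of the $\Phi_\nu$ therefore satisfy
\begin{equation}\label{law}
\Phi_\nu^{(2w)}(\gamma\tau)=(c\tau+d)^w\,\Phi_{\nu\gamma}^{(2w)}(\tau)
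\qquad\text{for all }\gamma\in SL(2,\Z).
\end{equation}
By \eqref{Q}, every $\Phi_{\nu\gamma}$ is a holomorphic function of $q^{1/2}$
in the unit disc. So \eqref{law} also gives holomorphy at all cusps, and
$\Phi_\nu^{(2w)}$ is a cohomology-valued modular form of weight $w$ over the
stabilizer of $\nu$.

The vectors $(0,1)$, $(1,0)$, $(1,1)$ are sent by $\gamma$ to $(c,d)$, $(a,b)$,
$(a+c,b+d)$. Hence the stabilizers of $\nu=0,1,2,3$ are $SL(2,\Z)$,
$\Gamma_0(2)$, $\Gamma^0(2)$, $\Gamma_\theta$. Also,
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ sends $\nu=1$ to
$2$, and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ sends
$\nu=2$ to $3$. Taking $w=2r$ and integrating over $Z$ proves (i). Part (ii)
follows from \eqref{roots}, since $\int_Zc_l(E)\Phi_0$ involves only the
component with $w=2r-l$. (That component is zero if $l$ is odd or $l>2r$.)
\qed

\begin{remark}
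The proof uses only that $s_k(E)$ and $s_k(TZ)$ are elements of degree $4k$ in
a commutative graded algebra, with $s_1(E)=s_1(TZ)$. If this equality holds
for the Chern--Weil forms, then \eqref{law} holds pointwise for differential
forms, for any curving.
\end{remark}

The following computation, which plays no part in the proof, shows that the
corrections in Remark \ref{corrections} cannot be avoided.

\begin{example}\label{cp2}
Let $Z=\C P^2$ with hyperplane class $h$, so that $r=1$ and $p_1(TZ)=3h^2$. We
use ordinary bundles $E$, with $B=0$. From \eqref{Q} and \eqref{Phi},
\[
I_\nu=g_{\nu,1}\int_Zs_1(E)-3g_{0,1},\qquad
g_{0,1}=\frac1{24}-\sum_{n\ge1}\frac{q^n}{(1-q^n)^2},\qquad
g_{1,1}=\frac18+O(q).
\]

First let $E$ be the holomorphic tangent bundle. Then $l=2$ and
$s_1(E)=c_2(E)=3h^2$, so the theorem applies. We get $PEll_0=3$, which has
weight $0=2r-l$ and does not have weight $2$. We also get
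$PEll_1=4I_1=1+O(q)\neq0$, so the factor $2^l$ cannot be dropped.

Next let $E=V^{\oplus3}$, where $V\oplus\mathcal O(1)$ is trivial. Then
$s_1(E)=-3h^2$, so the hypothesis holds with the opposite sign. Now
\[
PEll_2=-3(g_{2,1}-g_{0,1})-6g_{0,1}=-\tfrac34u_{2,1}-\tfrac14E_2,
\]
where $E_2=24g_{0,1}$ is the Eisenstein series of weight two. By Lemma
\ref{key}, $u_{2,1}$ is modular over $\Gamma^0(2)$. It is classical that $E_2$
is not, so neither is $PEll_2$.
\end{example}

\section{Elliptic pseudodifferential genera}

In this section, we deduce the modularity of the genera attached in
\cite[Section 3]{HM19} to a projective elliptic pseudodifferential operator
$P$ between projective bundles $F_0$ and $F_1$.

The construction starts from $V=(F_0\oplus F_1)\otimes S_c(TZ^\perp)$, where
$S_c(TZ^\perp)$ is the projective spin$^c$ bundle of a stable normal bundle,
and from a decomposition $V\cong E^{\oplus M}$ with $M$ a power of $2$. We take
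these data as given. One sets $\pp(P)=\pp(E)$, and defines $Ell_\nu(P,\tau)$ by
\eqref{def} with $K_\nu(E)$ replaced by an $M$-th root of $K_\nu(V)$. For
$\nu\ne0$ the constant term of $K_\nu(V)$ is positive, and one takes the unique
root with positive constant term. For $\nu=0$ the class is nilpotent and does
not determine a root. In that case we take the root $K_0(E)$ supplied by the
decomposition, as is done implicitly in \cite{HM19}.

\begin{corollary}[{cf.\ \cite[Theorem 3.3]{HM19}}]
We have $Ell_\nu(P,\tau)=PEll_\nu(Z,E,\tau)$ for $\nu=0,1,2,3$. If
$p_1(TZ)=\pp(P)$, these series satisfy all the conclusions of Theorem
\ref{main}(ii).
\end{corollary}

\begin{proof}
The Chern roots of $V$ are those of $E$, each repeated $M$ times. By
\eqref{rules}, $K_\nu(V)=K_\nu(E)^M$. For $\nu\neq0$ the constant term of
$K_\nu(E)$ is $2^l$ or $1$, so in every case $K_\nu(E)$ is the chosen root.
Now apply Theorem \ref{main}.
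\end{proof}

\section*{Appendix. Conventions on modular forms}

A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in
$SL(2,\Z)$ acts on $\HH$ by $\gamma\tau=(a\tau+b)/(c\tau+d)$. It belongs to
$\Gamma_0(2)$ if $c$ is even, to $\Gamma^0(2)$ if $b$ is even, and to
$\Gamma_\theta$ if it is congruent modulo $2$ to
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The last condition
is equivalent to $a+c$ and $b+d$ both being odd.

Let $\Gamma$ be one of these groups or $SL(2,\Z)$. A holomorphic function $f$
on $\HH$ is a \emph{modular form of weight $w$ over $\Gamma$} if
$(c\tau+d)^{-w}f(\gamma\tau)$ equals $f(\tau)$ for every $\gamma\in\Gamma$, and
is bounded as $\operatorname{Im}\tau\to\infty$ for every $\gamma\in SL(2,\Z)$.
In particular, all modular forms in this paper have trivial character.

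\end{document}
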